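\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{notation}[thm]{Notation}

\title{Removing a Forest from a Planar Graph without $4$-Cycles:\\ Stars Do Not Suffice, but Degree Four Does}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fractional arboricity $\gamma(G)$ of a graph $G$ is the largest ratio $e(H)/(v(H)-1)$ attained by a subgraph $H$ with at least two vertices. If $\gamma(G)$ is not much larger than $k$, then $k$ forests can be removed from $G$ so that what remains is very sparse.

Merker and Postle asked, and Mies and Moore conjectured, that every planar graph of girth at least five decomposes into a forest and a star forest. We disprove this. We also show that for every $k$ there are simple graphs of fractional arboricity arbitrarily close to $k+\frac12$ that do not decompose into $k$ forests and a star forest, which proves a conjecture of Mies, Moore and Smith-Roberge. More generally, we find the exact threshold for decomposing a graph into $k$ pseudoforests and a forest of any given diameter.

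On the positive side, we show that every planar graph without $4$-cycles decomposes into a forest and a graph of maximum degree at most $4$. This is best possible, and closes the gap left by Borodin, Ivanova, Kostochka and Sheikh.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $v(G)$ and $e(G)$ for the number of vertices and edges of $G$. A \textit{decomposition} of $G$ is a collection of subgraphs whose edge sets partition $E(G)$. By a theorem of Nash-Williams \cite{nw}, $k$ forests suffice to decompose $G$ exactly when the \textit{fractional arboricity}
\[\gamma(G)=\max_{H\subseteq G,\ v(H)\geq 2}\frac{e(H)}{v(H)-1}\]
is at most $k$. The Nine Dragon Tree Conjectures of Montassier, Ossona de Mendez, Raspaud and Zhu \cite{morz} predict how sparse one additional forest can be made when $\gamma(G)$ lies between $k$ and $k+1$. The version for maximum degree was proved by Jiang and Yang \cite{jy}. For component size, Mies and Moore proved the following, first for $d\leq k+1$ and later in the range stated.

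\begin{thm}[\cite{mm1,mm2}]\label{thm:mm}
Let $k,d$ be positive integers with $d\leq 2(k+1)$. If $\gamma(G)\leq k+\frac{d}{d+k+1}$, then $G$ decomposes into $k$ forests and a forest whose components have at most $d$ edges.
\end{thm}

We say that a forest has \textit{diameter at most $D$} if it contains no path with $D+1$ edges. A \textit{star forest} is a forest of diameter at most $2$. By Euler's formula and Theorem~\ref{thm:mm}, a planar graph of girth at least five decomposes into a forest and a forest whose components have at most four edges. For girth at least six, two edges suffice \cite{kim}, so the second forest is a star forest. Merker and Postle \cite[Section~4]{mp} asked whether a star forest can already be achieved at girth five, and Mies and Moore conjectured that it can.

\begin{conj}[\cite{mp,mm2}]\label{conj:planar}
Every planar graph of girth at least five decomposes into a forest and a star forest.
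\end{conj}

By the results of \cite{mp}, this would give two edge-disjoint $\frac{18}{19}$-thin spanning trees in every $5$-edge-connected planar graph. Our first result is that the conjecture is false, and that the bound of four edges cannot be lowered either.

\begin{thm}\label{thm:planar}
\leavevmode
\begin{enumerate}[(a)]
\item There is a planar graph of girth five on $85$ vertices that does not decompose into a forest and a star forest.
\item There is a planar graph of girth five on $146$ vertices that does not decompose into a forest and a graph whose components have at most three edges.
\end{enumerate}
\end{thm}

The same question has been asked without planarity. Zhu asked whether $\gamma(G)\leq k+\frac{d}{d+k+1}$ guarantees a decomposition into $k$ forests and a forest of stars with at most $d$ edges each (see \cite{mms}). Mies, Moore and Smith-Roberge answered this negatively in the course of a study of diameters. A \textit{pseudoforest} is a graph with at most one cycle in each component. For $D=2\ell+\alpha$ with $\alpha\in\{0,1\}$, let
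\[\theta(k,D):=\frac{\ell(k+1)+\alpha}{(\ell+1)(k+1)+\alpha}.\]
Their results contain the following statement.

\begin{thm}[\cite{mms}]\label{thm:mms}
Let $k$ and $D$ be positive integers.
\begin{enumerate}[(a)]
\item If $\gamma(G)\leq k+\theta(k,D)$, then $G$ decomposes into $k$ pseudoforests and a forest of diameter at most $D$.
\item For every $\varepsilon>0$ and every $\Delta$, some graph $G$ with $\gamma(G)<k+\theta(k,D)+\varepsilon$ has no such decomposition in which the forest has maximum degree at most $\Delta$.
\end{enumerate}
\end{thm}

The proof of (b) depends on the degree bound, and so it says nothing about star forests with large stars. This led to the following conjecture.

\begin{conj}[\cite{mms}]\label{conj:mms}
The answer to Zhu's question remains negative if the stars may be arbitrarily large.
\end{conj}

We remove the degree bound for every $k$ and every diameter.

\begin{thm}\label{thm:diameter}
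Let $k$ and $D$ be positive integers and let $\varepsilon>0$. There is a graph $G$ with $\gamma(G)\leq k+\theta(k,D)+\varepsilon$ that does not decompose into $k$ pseudoforests and a forest of diameter at most $D$.
\end{thm}

Since $\theta(k,2)=\frac12$ and forests are pseudoforests, Conjecture~\ref{conj:mms} holds for all $k$ and all $d>k+1$. By Theorem~\ref{thm:mms}(a), the constant $\theta(k,D)$ is best possible. As $\theta(1,D)=\frac{D}{D+2}$, Theorem~\ref{thm:mm} shows that it is also the exact threshold for decompositions into two forests when $D\leq 4$. We do not decide whether it is the threshold for $k$ forests in general, nor whether diameter $3$ can be achieved for planar graphs of girth five.

Our last result is positive. If only $4$-cycles are forbidden, a planar graph need not decompose into two forests, but one can still bound the degree of what is left after removing one forest. He, Hou, Lih, Shao, Wang and Zhu \cite{he} obtained maximum degree $7$, and Borodin, Kostochka, Sheikh and Yu \cite{bksy} obtained $6$. The best bounds we know of are the following.

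\begin{thm}[Borodin, Ivanova, Kostochka and Sheikh \cite{biks}]\label{thm:biks}
Every planar graph without $4$-cycles decomposes into a forest and a graph of maximum degree at most $5$. This is false with $3$ in place of $5$.
\end{thm}

We settle the remaining value.

\begin{thm}\label{thm:four}
Every planar graph without $4$-cycles decomposes into a forest and a graph of maximum degree at most $4$.
\end{thm}

A graph that decomposes into a forest and a graph of maximum degree $d$ has game coloring number, and hence game chromatic number, at most $4+d$ (see \cite{he,zhu}). Thus the bound of $9$ given by Theorem~\ref{thm:biks} drops by one.

\begin{cor}
Every planar graph without $4$-cycles has game coloring number at most $8$.
\end{cor}

Our arguments have parallels with the method of \cite{mm1}, which builds on \cite{fan,jy}. There, the edges of the unrestricted forests are blue and the others are red. One explores the graph outwards from a place where the decomposition fails, and exchanges red and blue edges to bring spare room closer to that place. When no exchange helps, the explored subgraph has a rigid structure whose edges can be counted. In \cite{mm1}, for $d\leq k+1$, this structure is that each red component has at most $k$ small children.

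For the negative results, we build graphs resembling such a stuck configuration, as is also done in \cite{mms}. They can be decomposed only if one of a few specified vertices receives a red edge. The new step is to glue copies together so that these forced edges form a long path, however large the red degrees are. For Theorem~\ref{thm:four}, we run a similar exploration over vertices instead of red components, and show that the stuck configuration is too dense for a planar graph without $4$-cycles.

In Section~2 we set up the counting argument common to all of our examples. In Section~3 we prove Theorem~\ref{thm:planar}, and in Section~4 we prove Theorem~\ref{thm:diameter}. Section~5 contains the exchange argument, and Section~6 completes the proof of Theorem~\ref{thm:four}.

\section{Counting Red Edges}

In every decomposition we call the restricted subgraph $F$, and we call its edges \textit{red}. All other edges are \textit{blue}. A forest on $n$ vertices has at most $n-1$ edges and a pseudoforest has at most $n$, which gives a lower bound on the number of red edges. The following observation gives an upper bound. Vertices in different components are regarded as being at infinite distance.

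\begin{obs}\label{obs:count}
Let $Q$ be a graph, and let $X$ be a set of vertices at pairwise distance greater than $D$ in $Q$. Then every forest $F\subseteq Q$ of diameter at most $D$ satisfies $e(F)\leq v(Q)-|X|$.
\end{obs}
\begin{proof}
Regard $F$ as a spanning subgraph of $Q$. No component of $F$ contains two vertices of $X$, so $F$ has at least $|X|$ components.
\end{proof}

We will also use that a decomposition into forests (or pseudoforests) and a forest of diameter at most $D$ restricts to a decomposition of the same kind of every subgraph.

\section{Planar Graphs of Girth Five}

In this section we prove Theorem~\ref{thm:planar}.

\subsection{Star forests}

\begin{notation}
Let $Q_0$ consist of a cycle $s_1s_2\dots s_8$, the chord $s_1s_5$, and pendant edges $s_ip_i$ for $1\leq i\leq 8$. Let $J_0$ be obtained from $Q_0$ by adding a vertex $r$, the \textit{root}, adjacent to $p_1,\dots,p_8$.
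\end{notation}

Drawing the chord inside the cycle and the paths $s_ip_ir$ outside shows that $J_0$ is planar. The cycles of $Q_0$ have lengths $5$, $5$ and $8$. The vertices $p_i$ are at pairwise distance at least $3$ in $Q_0$, so every cycle through $r$ has length at least $5$. Thus $J_0$ has girth five.

\begin{lemma}\label{lemma:root}
In every decomposition of $J_0$ into a forest and a star forest $F$, the root is incident with a red edge.
\end{lemma}
\begin{proof}
We have $v(J_0)=17$ and $e(J_0)=25$, so $e(F)\geq 25-16=9$. If $r$ had no red edge, then Observation~\ref{obs:count} with $X=\{p_1,\dots,p_8\}$ and $D=2$ would give $e(F)\leq 16-8=8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}(a)]
Take five disjoint copies of $J_0$ and add a $5$-cycle through their roots. The blocks of the resulting graph are the five copies and this cycle, so it is planar and has girth five. It has $85$ vertices.

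Suppose that it decomposes into a forest and a star forest $F$. Some edge $rr'$ of the added cycle is red. By Lemma~\ref{lemma:root}, each of $r$ and $r'$ has a red edge in its own copy of $J_0$. These three red edges form a path, a contradiction.
\end{proof}

\subsection{Components with three edges}

\begin{notation}
Take a plane triangulation on a set $S$ of $10$ vertices. It has $24$ edges and $16$ faces. Subdivide every edge once. Inside each face, whose original vertices are $a,b,c$, add seven new vertices $s,p_1,p_2,p_3,q_1,q_2,q_3$, the cycle $a\,p_1q_1\,b\,p_2q_2\,c\,p_3q_3$, and the edges $sp_1,sp_2,sp_3$. Call the resulting plane graph $G_0$.
\end{notation}

The seven vertices added in a face induce a tree with center $s$ and legs $sp_iq_i$, which we call a \textit{spider}. The components of $G_0-S$ are the $24$ subdivision vertices and the $16$ spiders.

\begin{lemma}
The graph $G_0$ has girth five.
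\end{lemma}
\begin{proof}
Every cycle meets $S$, since $G_0-S$ is a forest. A cycle with exactly one vertex in $S$ has all its other vertices in one spider. The two neighbors of a vertex of $S$ in a spider are at distance $3$ in that spider, so such a cycle has length $5$.

The set $S$ is independent, and each spider vertex has at most one neighbor in $S$. Hence two vertices of $S$ are joined by at most one path of length $2$. It follows that a cycle with two or more vertices in $S$ has length at least $5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}(b)]
We have $v(G_0)=10+24+7\cdot 16=146$ and $e(G_0)=2\cdot 24+12\cdot 16=240$. Suppose that $G_0$ decomposes into a forest and a graph $F$ whose components have at most three edges. Then $e(F)\geq 240-145=95$.

The components of $F$ that meet $S$ have at most $3\cdot 10=30$ edges in total. The remaining components form a forest of diameter at most $3$ in $G_0-S$. In a spider, the vertices $q_1,q_2,q_3$ are at pairwise distance $4$. By Observation~\ref{obs:count}, this forest therefore has at most $7-3=4$ edges in each spider. Hence $e(F)\leq 30+4\cdot 16=94$, a contradiction.
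\end{proof}

\section{Forests of Bounded Diameter}

In this section we prove Theorem~\ref{thm:diameter}. We fix $k$, $D=2\ell+\alpha$ and $\varepsilon$, and write $\theta=\theta(k,D)$. Note that $\frac{\ell}{\ell+1}\leq\theta<1$.

\subsection{Forcing a red edge}

We first define a graph $J$ that plays the role of $J_0$. Its root is a set of $k$ vertices.

\begin{definition}\label{def:J}
Choose an integer $m\geq 3$ with $\frac{1}{m-1}\leq\varepsilon$. Let $\Gamma_0$ consist of $k^2+2$ cycles of length $m$ that share one vertex and are otherwise disjoint.
\begin{itemize}
\item If $\alpha=0$, let $\Gamma=\Gamma_0$, $W=V(\Gamma_0)$ and $U=\varnothing$.
\item If $\alpha=1$, let $\Gamma$ be replaced by the graph $\Gamma$ obtained from $\Gamma_0$ by subdividing every edge once, let $U=V(\Gamma_0)$, and let $W$ be the set of subdivision vertices.
\end{itemize}
Obtain $Q$ from $\Gamma$ by attaching one pendant path with $\ell$ new vertices to each vertex of $W$, and $k$ pendant paths with $\ell+1$ new vertices each to each vertex of $U$. Let $P=V(Q)\setminus V(\Gamma)$.

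Obtain $J$ from $Q$ by adding an independent set $S$ of $k$ \textit{roots}, joining each vertex of $P$ to all roots, and joining each vertex of $W$ to $k-1$ roots.
\end{definition}

In both cases we have
\begin{equation}\label{eq:gamma}
e(\Gamma)=|U|+|W|+k^2+1.
\end{equation}

\begin{lemma}\label{lemma:force}
In every decomposition of $J$ into $k$ pseudoforests and a forest $F$ of diameter at most $D$, some root is incident with a red edge.
\end{lemma}
\begin{proof}
Let $X$ be the set of far ends of the pendant paths. If $\ell=0$, the far end of the path at $w\in W$ is $w$ itself. Thus $|X|=|W|+k|U|$.

If $\alpha=0$, any two vertices of $X$ are at distance at least $2\ell+1$ in $Q$. If $\alpha=1$, then $W$ is independent, and any two vertices of $X$ are at distance at least $2\ell+2$. In both cases the distance exceeds $D$.

Suppose that no root has a red edge. By Observation~\ref{obs:count} we have $e(F)\leq v(Q)-|X|$, and each pseudoforest has at most $v(Q)+k$ edges. As $v(Q)=|P|+|W|+|U|$, we get
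\[e(J)\leq (k+1)v(Q)-|X|+k^2=(k+1)|P|+k|W|+|U|+k^2.\]
But by \eqref{eq:gamma},
\[e(J)=e(\Gamma)+(k+1)|P|+(k-1)|W|=(k+1)|P|+k|W|+|U|+k^2+1,\]
a contradiction.
\end{proof}

\subsection{Bounding the density}

\begin{obs}\label{obs:Q}
Every non-empty subgraph $H$ of $Q$ satisfies $e(H)\leq(1+\varepsilon)(v(H)-1)$.
\end{obs}
\begin{proof}
The only cycles of $Q$ are the $k^2+2$ cycles of $\Gamma$. If $H$ contains $c$ of them, then $v(H)-1\geq c(m-1)$ and $e(H)\leq v(H)-1+c$.
\end{proof}

\begin{lemma}\label{lemma:density}
Every subgraph $H$ of $J$ satisfies $e(H)\leq(k+\theta+\varepsilon)\,|V(H)\setminus S|$.
\end{lemma}
\begin{proof}
Let $h_U=|V(H)\cap U|$ and $h_W=|V(H)\cap W|$, and define $\lambda$ by $1-\lambda=(1-\theta)(\ell+1)$. Then $0\leq\lambda<1$, and $\lambda=0$ if $\alpha=0$.

By Observation~\ref{obs:Q}, $H$ contains at most $(1+\varepsilon)(h_U+h_W)$ edges of $\Gamma$. If $\alpha=1$, it also contains at most $2h_W$ edges of $\Gamma$. Combining these bounds with weights $1-\lambda$ and $\lambda$ gives, in both cases,
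\[|E(H)\cap E(\Gamma)|\leq(1-\lambda+\varepsilon)h_U+(1+\lambda+\varepsilon)h_W.\]

For $x\in V(\Gamma)$, let $A_x$ consist of $x$ and the vertices of its pendant paths. These sets partition $V(Q)$. We charge to $A_x$ the edges of $H$ on the pendant paths at $x$, the edges of $H$ between $A_x$ and $S$, and, if $x\in V(H)$, the coefficient of $x$ in the last inequality. The total charge is at least $e(H)$. It remains to show that the charge of $A_x$ is at most $(k+\theta+\varepsilon)|A_x\cap V(H)|$. Let $t=|(A_x\setminus\{x\})\cap V(H)|$.

Suppose that $x\notin V(H)$. Each component of $Q[A_x\setminus\{x\}]$ is a path on at most $\ell+1$ vertices. So the charge is at most $kt+\frac{\ell}{\ell+1}t\leq(k+\theta)t$.

Suppose that $x\in V(H)\cap W$. Then $t\leq\ell$, so $1-\lambda\geq(1-\theta)(t+1)$. The charge is at most
\[(1+\lambda+\varepsilon)+(k-1)+(k+1)t=(k+1)(t+1)-(1-\lambda)+\varepsilon\leq(k+\theta)(t+1)+\varepsilon.\]

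Finally, suppose that $x\in V(H)\cap U$. Then $\alpha=1$ and $t\leq k(\ell+1)$. Since $k+1=(1-\theta)\big((\ell+1)(k+1)+1\big)$, we have
\[k+\lambda=(k+1)-(1-\theta)(\ell+1)=(1-\theta)\big(k(\ell+1)+1\big)\geq(1-\theta)(t+1).\]
The charge is at most
\[(1-\lambda+\varepsilon)+(k+1)t=(k+1)(t+1)-(k+\lambda)+\varepsilon\leq(k+\theta)(t+1)+\varepsilon.\qedhere\]
\end{proof}

\subsection{Forcing a long red path}

Lemma~\ref{lemma:force} does not tell us which root receives a red edge. We get around this by attaching a copy of $J$ to every $k$-subset of a large set, a device familiar from the construction of Descartes \cite{descartes}.

\begin{definition}
Let $V_0$ be an independent set of $k^{D+1}$ vertices. For $i=0,\dots,D$ in turn, and for every $k$-subset $S'$ of $V_i$, add a copy of $J$ whose set of roots is $S'$ and whose other vertices are new. Let $V_{i+1}$ be the set of vertices added at step $i$. Let $G$ be the resulting graph on $V_0\cup\dots\cup V_{D+1}$.
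\end{definition}

The graph $G$ is simple, because the roots of $J$ are independent.

\begin{lemma}\label{lemma:gamma}
We have $\gamma(G)\leq k+\theta+\varepsilon$.
\end{lemma}
\begin{proof}
Let $H\subseteq G$ be non-empty, let $i$ be the least index such that $V_i$ meets $H$, and let $h=|V(H)\cap V_i|$. The graph $G[V_i]$ is edgeless or a disjoint union of copies of $Q$. By Observation~\ref{obs:Q}, $H$ has at most $(1+\varepsilon)(h-1)$ edges inside $V_i$.

Every other edge of $H$ lies in a copy of $J$ whose non-root vertices are in a layer later than $V_i$. Distinct copies have disjoint sets of non-root vertices. By Lemma~\ref{lemma:density}, there are at most $(k+\theta+\varepsilon)(v(H)-h)$ such edges. As $k\geq 1$, it follows that $e(H)\leq(k+\theta+\varepsilon)(v(H)-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
By Lemma~\ref{lemma:gamma}, it suffices to show that $G$ does not decompose into $k$ pseudoforests and a forest of diameter at most $D$. Suppose that it does. Let $n_i$ be the number of vertices $x_i\in V_i$ for which there is a red path $x_0x_1\dots x_i$ with $x_j\in V_j$ for all $j$. Thus $n_0=k^{D+1}$.

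Let $0\leq i\leq D$. By Lemma~\ref{lemma:force}, at most $k-1$ vertices of $V_i$ have no red edge to $V_{i+1}$. Each vertex of $V_{i+1}$ has at most $k$ neighbors in $V_i$. Hence $n_{i+1}\geq(n_i-k+1)/k$, that is,
\[n_{i+1}+1\geq\frac{n_i+1}{k}.\]
It follows that $n_{D+1}+1\geq(k^{D+1}+1)/k^{D+1}>1$. So there is a red path with $D+1$ edges, a contradiction.
\end{proof}

\section{Exchanging Edges}

We now turn to Theorem~\ref{thm:four}. In this section, $G$ is any graph that does not decompose into a forest and a graph of maximum degree at most $4$. Our aim is to find a dense subgraph of $G$, which we do in Lemma~\ref{lemma:dense}. That lemma can also be deduced from Rado's theorem on independent transversals \cite{rado}. We give a direct proof by exploration and exchanges.

\subsection{Defining the exploration subgraph}

A vertex $v$ needs at least $b(v):=\max\{0,\deg_G(v)-4\}$ blue edges. To keep exchanges at different vertices from interfering, we let each blue edge count for only one of its ends.

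\begin{definition}
An \textit{owned forest} is a pair $\mathcal T=(T,o)$, where $T$ is a forest in $G$ with vertex set $V(G)$, and $o$ assigns to each edge of $T$ one of its ends, its \textit{owner}, so that every vertex $v$ owns at most $b(v)$ edges. A vertex $v$ is \textit{deficient} if it owns fewer than $b(v)$ edges. Let $\mathcal F^*$ be the set of owned forests with the largest number of edges.
\end{definition}

Every owned forest has a deficient vertex, since otherwise $G-E(T)$ would have maximum degree at most $4$.

If the ends of an edge $f\in E(G)$ lie in one component of $T$, we write $P_T(f)$ for the path of $T$ joining them. In particular, $P_T(f)$ is the single edge $f$ when $f\in E(T)$.

\begin{definition}
Let $\mathcal T=(T,o)$ be an owned forest.
\begin{itemize}
\item A vertex is \textit{free} if it is incident with an edge of $G$ joining two components of $T$.
\item A vertex $w$ is a \textit{child} of $v$, \textit{generated by} $f$, if $f$ is an edge at $v$, the path $P_T(f)$ exists, and $w$ owns an edge of $P_T(f)$.
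\item A sequence $(z_1,\dots,z_t)$ of vertices is \textit{legal} if $z_1$ is deficient and $z_{i+1}$ is a child of $z_i$ for all $i<t$.
\end{itemize}
\end{definition}

\begin{notation}
Fix $\mathcal T^*=(T^*,o^*)\in\mathcal F^*$ and a deficient vertex $r$. Let $Z$ be the set of vertices that occur in a legal sequence starting at $r$. The \textit{exploration subgraph} $H$ consists of all edges of $G$ with an end in $Z$, together with their ends. Let $L=V(H)\setminus Z$.
\end{notation}

\subsection{Moving free vertices towards the root}

\begin{lemma}\label{lemma:free}
If $\mathcal T\in\mathcal F^*$, then no legal sequence for $\mathcal T$ ends in a free vertex.
\end{lemma}
\begin{proof}
Suppose otherwise. Choose $\mathcal T=(T,o)\in\mathcal F^*$ and a legal sequence $(z_1,\dots,z_t)$ ending in a free vertex so that $t$ is minimum. Let $g$ be an edge at $z_t$ joining two components of $T$.

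If $t=1$, we add $g$ to $T$ and let $z_1$ own it. This gives a larger owned forest, a contradiction.

So let $t>1$. For $i<t$, let $f_i$ generate the child $z_{i+1}$ of $z_i$, and let $e$ be an edge of $P_T(f_{t-1})$ owned by $z_t$. Put $T'=T+g-e$, let $z_t$ own $g$, and keep all other owners. Every vertex owns as many edges as before. So we obtain an owned forest $\mathcal T'\in\mathcal F^*$ in which $z_1$ is still deficient.

For $i\leq t-2$, the edge $e$ does not lie on $P_T(f_i)$, since otherwise $(z_1,\dots,z_i,z_t)$ would be a shorter legal sequence for $\mathcal T$. Hence these paths and the owners of their edges are unchanged, and $(z_1,\dots,z_{t-1})$ is legal for $\mathcal T'$.

The only path joining the ends of $f_{t-1}$ in the forest $T+g$ is $P_T(f_{t-1})$, which contains $e$. Thus $f_{t-1}$ joins two components of $T'$, and $z_{t-1}$ is free for $\mathcal T'$. This contradicts the minimality of $t$.
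\end{proof}

\begin{lemma}\label{lemma:dense}
The set $L$ is independent in $H$, every vertex of $L$ has a neighbor in $H$, and
\[2e(H[Z])+\sum_{x\in L}\big(\deg_H(x)-1\big)\geq 5|Z|.\]
\end{lemma}
\begin{proof}
The first two statements hold by the definition of $H$. Let $T_Z$ be the set of edges of $T^*$ owned by vertices of $Z$, so $T_Z\subseteq E(H)$.

Let $f\in E(H)$, with an end $z\in Z$. By Lemma~\ref{lemma:free}, $z$ is not free, so $P_{T^*}(f)$ exists. The owners of its edges are children of $z$, and so belong to $Z$. Hence the ends of every edge of $H$ are joined by a path in $T_Z$.

Each child of a vertex $z\in Z$ lies on such a path starting at $z$. Therefore $H$ is connected, and $T_Z$ is the edge set of a spanning tree of $H$.

Every $z\in Z$ is deficient or owns an edge. So $b(z)>0$, and hence $b(z)=\deg_G(z)-4=\deg_H(z)-4$. Since $r$ is deficient,
\[|Z|+|L|-1=|T_Z|\leq\sum_{z\in Z}\big(\deg_H(z)-4\big)-1=2e(H[Z])+\sum_{x\in L}\deg_H(x)-4|Z|-1.\]
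Rearranging gives the inequality.
\end{proof}

\section{Planar Graphs without $4$-Cycles}

It remains to show that the exploration subgraph cannot be both planar and free of $4$-cycles.

\begin{lemma}\label{lemma:euler}
Let $H$ be a planar graph without $4$-cycles. Let $(Z,L)$ be a partition of $V(H)$ such that $Z\neq\varnothing$, $L$ is independent, and every vertex of $L$ has a neighbor. Then
\[2e(H[Z])+\sum_{x\in L}\big(\deg_H(x)-1\big)<5|Z|.\]
\end{lemma}
\begin{proof}
Fix a plane embedding of $H$. Call a pair of vertices of $Z$ \textit{short} if they are adjacent in $H$. For each $x\in L$, list its neighbors $y_1,\dots,y_j$ in their cyclic order around $x$, and call the $j-1$ pairs $y_1y_2,\dots,y_{j-1}y_j$ \textit{long}. A pair may be both short and long.

No two vertices of $H$ have two common neighbors. So distinct vertices of $L$ give distinct long pairs, and there are exactly $\sum_{x\in L}(\deg_H(x)-1)$ long pairs. Give each pair weight $2$ for being short and a further weight $1$ for being long. We must show that the total weight $\omega$ is less than $5|Z|$. If $|Z|\leq 3$, then $\omega\leq 3\binom{|Z|}{2}<5|Z|$, so assume that $|Z|\geq 4$.

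The short and long pairs form a planar graph on $Z$, since each long pair $y_iy_{i+1}$ can be drawn alongside the path $y_ixy_{i+1}$. Extend this graph to a simple plane triangulation $M$ on $Z$, giving the added edges weight $0$. As $H$ has no $4$-cycle, the following hold.
\begin{enumerate}[(i)]
\item There is no $4$-cycle of short edges.
\item If two edges of a face of $M$ are short, then its third edge is not long.
\end{enumerate}
Since $|Z|\geq 4$, two faces of $M$ sharing an edge have distinct third vertices. So their four other edges form a $4$-cycle.

Give each face the sum of the weights of its three edges as its initial charge. The total charge is $2\omega$. We redistribute it by two rules.
\begin{itemize}
\item A face with exactly two short edges sends $1$ across its third edge.
\item A face with three short edges sends $\frac13$ across each of its edges.
\end{itemize}
By (ii), no charge is sent across a long edge. Hence, for any face and any of its edges, the weight of the edge plus the charge received across it is at most $3$ if the edge is short, and at most $1$ otherwise. We now check that every face ends with charge at most $5$.

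A face with at most one short edge ends with at most $3+1+1=5$.

Consider a face with exactly two short edges. Its third edge has weight $0$ by (ii). By (i), the face receives nothing across this edge. So it ends with at most $3+3-1=5$.

Consider a face with three short edges. Each of them has weight $2$ by (ii). By (i), no adjacent face has three short edges, so the face receives nothing. It ends with $6-1=5$.

As $M$ has $2|Z|-4$ faces, we conclude that $\omega\leq 5|Z|-10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Suppose that a planar graph $G$ without $4$-cycles has no such decomposition. Its exploration subgraph is planar and has no $4$-cycle, and $r\in Z$. So Lemma~\ref{lemma:dense} contradicts Lemma~\ref{lemma:euler}.
\end{proof}

\end{document}
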